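\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}{Question}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Fb}{\overline{\mathbf{F}}_q}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\step}[1]{\medbreak\noindent\textbf{#1}}

\title{A uniform Bertini theorem over finite fields\\
and applications to error-correcting codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $r$ over a finite field
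$\F_q$ of characteristic $p$, and let $L$ be a very ample sheaf such that
$L\otimes\omega_X^{-1}$ is ample. We prove that $|L^d|$ has a smooth member over
$\F_q$ for every $d\geq 3(40r)^{3r}p^{r+1}$. The bound is independent of $q$, of
the degree of $X$ and of its embedding dimension. More generally, we give an
explicit bound for an arbitrary very ample sheaf and for divisors through
prescribed closed points. This answers a question from Couvreur's thesis.
\end{abstract}

\section*{Introduction}

Over an infinite field, a very ample linear system on a smooth projective variety
has a smooth member. Over a finite field one has to pass to a multiple of the
system, and the known estimates for this multiple get worse as the variety gets
larger. This suggests a question: \emph{can the multiple be chosen independently
of the size of the variety?} We show that it can, as soon as the polarization
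dominates the canonical class.

\subsection*{History of Bertini theorems over finite fields}

Katz \cite{katz} asked whether smooth hypersurface sections always exist over
$\F_q$. Gabber \cite{gabber} and Poonen \cite{poonen} proved that they do. Poonen
showed that on a smooth variety $X$ of dimension $r$ they have density
$\zeta_X(r+1)^{-1}$, and that they can be made to contain any finite set of
closed points. He also showed that no degree works for all varieties of a given
dimension \cite[Theorem 3.1]{poonen}.

Hyperplanes suffice when $q$ is large compared with $\deg X$ (Ballico
\cite{ballico}). For arbitrary $q$, Bucur and Kedlaya \cite{BK} made the error
term of Poonen's sieve explicit, and Bruce and Li \cite{BL} deduced an explicit
degree in which a smooth section exists. That degree grows at least like a
positive power of $\deg X$ and of the embedding dimension. Bruce and Erman
\cite{BE} gave a bound for Noether normalization, which also grows with $\deg X$.
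The least degree of a smooth curve through all the rational points is known for a
few ambient spaces, such as the plane (see \cite{HK}).

\subsection*{Why a uniform bound?}

Couvreur \cite{these} uses a smooth hypersurface section through prescribed
points to write the words of the dual of a code on a surface as residues of
$2$-forms. The same section turns the code into a code on a curve. The degree of
this section is left uncontrolled, and Question~5 of \cite{these} asks for an
explicit bound on it.

In coding theory the field is fixed and the number $n$ of rational points tends
to infinity. This is the least favourable situation for the sieve. Its main term
$\zeta_X(r+1)^{-1}$ is at most $\exp(-n/q^{r+1})$, while its error terms increase
with $\deg X$. We shall therefore construct a smooth divisor without counting.

\subsection*{Presentation of the results}

Let $X$ be a smooth projective geometrically integral variety of dimension $r$
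over $\F_q$, let $p$ be the characteristic, and let $L$ be very ample. Choose an
integer $\kappa\geq1$ such that $L^\kappa\otimes\omega_X^{-1}$ is ample. Put
$C_r:=(40r)^{3r}$.

\medbreak
\noindent\textbf{Theorem \ref{main}} (Uniform Bertini theorem)\textbf{.}
\textit{Let $Z$ be a set of closed points contained in a finite set cut out by
sections of $L^t$. For every integer
\[
d\ \geq\ C_r\,p\,(p^r+p\kappa+t),
\]
the system $|L^d|$ has a smooth member defined over $\F_q$ which contains $Z$.}
\medbreak

One may take $t=1$ if $Z$ is empty, and $t=q+1$ if $Z=X(\F_q)$. For fixed $r$ and
$p$, the linear dependence on $t$ is optimal, and the parameter $\kappa$ cannot
be omitted (section \ref{secdisc}).

Many natural polarizations have $\kappa=1$: the sheaf $\omega_X\otimes H^{r+2}$
for any $X$ and any very ample $H$, all very ample sheaves on abelian,
Calabi--Yau and Fano varieties, and all very ample sheaves $\omega_X^a$ with
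$a\geq2$. \textbf{A single multiple, depending only on $r$ and $p$, works for all
of them} (Corollary \ref{coradj}). To our knowledge no bound independent of the
degree was known, even for surfaces.

It follows that the rational points of $X$ lie on a smooth curve of genus
$O_{r,p}((\kappa+q)^r\deg X)$ (Corollary \ref{corcurve}). We also obtain an
effective form of the realization theorem of \cite{these} (Corollary
\ref{corcode}).

\subsection*{Presentation of the method}

The equation of the divisor is $f=s_0^pg_0+\cdots+s_r^pg_r$. Its $1$-jet is a
linear combination of the $1$-jets of the $g_i$, with coefficients $s_i^p$. We
choose the $g_i$ so that their jets are dependent only on loci of small
dimension. We then choose the $s_i$ with no common zero, but vanishing on these
loci in such a way that no cancellation can occur.

Each choice consists in avoiding a finite family of affine subspaces in a space
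of sections. The size of this family is unbounded, so a union bound is useless.
We show instead that any $n$ of these subspaces are governed by at least $n$
independent linear forms, and apply Rado's theorem \cite{rado}.

Several ingredients have earlier sources. The use of $p$-th powers to decouple
derivatives goes back to \cite{gabber} and \cite{poonen}, and nested vanishing
conditions combined with $p$-th powers are in the spirit of Kedlaya
\cite{kedlaya}. The induction of section \ref{secjets} is modelled on the basic
element arguments of Eisenbud and Evans \cite{EE}. The use of Frobenius in place
of Kodaira vanishing follows Smith \cite{smith}, Keeler \cite{keeler}, and
Musta\c{t}\u{a} and Schwede \cite{MS}.

\section{Notation and setting}

Throughout, $X$, $r\geq1$, $L$ and $\kappa$ are as in the introduction. We write
$\omega$ for $\omega_X$ and $\deg X$ for the degree of $X$ with respect to $L$.
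A bar denotes extension of scalars to $\Fb$, but we keep the same names for
invertible sheaves. We put
\[
V_m:=H^0(X,L^m).
\]
A \emph{point} of $X$ is a point of the scheme, closed or not, and its
\emph{dimension} is that of its closure. Points of $\Xb$ are always closed.

\begin{defn}
A closed subset of $X$ (resp.\ of $\Xb$) is \emph{cut out in degree} $T\geq1$ if
it is the set of common zeros of a family of elements of $V_T$ (resp.\ of
$\Vb_T$). A finite set $\Sigma\subset\Xb$ is \emph{$T$-isolated} if its elements
are isolated points of a single closed subset cut out in degree $T$.
\end{defn}

We use the following facts without comment. A set cut out in degree $T$ is cut
out in every larger degree. The union of sets cut out in degrees $T$ and $T'$ is
cut out in degree $T+T'$. A closed set $B\subseteq X$ is cut out in degree $T$ if
and only if $\overline B$ is. The sets $\emptyset$ and $X$, and each point of
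$\Xb$, are cut out in degree $1$. Finally, if $(x_i)$ is a basis of $V_1$, the
sections $x_i^qx_j-x_ix_j^q$ cut out $X(\F_q)$ in degree $q+1$.

\section{Interpolation}\label{secinterp}

The estimates of this section involve the degree in which a finite set is cut
out, with no restriction on its cardinality. This is the source of the uniformity
in everything that follows.

\begin{prop}\label{interp}
Let $N$ be an ample invertible sheaf on $\Xb$ and let $\Sigma$ be a $T$-isolated
set. Denote by $\rho(n)$ the rank of the evaluation map of
$H^0(\Xb,\omega\otimes N\otimes L^n)$ at the points of $\Sigma$.
\begin{enumerate}
\item If $n\geq rT$, then $\rho(n)=|\Sigma|$.
\item If $r\leq n\leq rT$, then
$\displaystyle \rho(n)\geq\Big(\frac{n-r+1}{rT}\Big)^r|\Sigma|$.
\end{enumerate}
\end{prop}

The first assertion is a variant of the Seshadri criterion of \cite{MS}. The
second says that a fixed proportion of the conditions remains independent in much
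smaller degree. It requires a weak form of Macaulay's growth bound.

\begin{lem}\label{macaulay}
Let $I$ be a finitely generated graded module over $S=\Fb[x_0,\dots,x_r]$,
generated in degree $0$. Then $\dim I_j/\binom{j+r}{r}$ is a nonincreasing
function of $j\geq0$.
\end{lem}

\begin{proof}
Write $I$ as a quotient of a free module generated in degree $0$, and replace the
module of relations by its initial module for a monomial order. This reduces the
lemma to the case where $I$ is the quotient of $S$ by a monomial ideal. Let $M_j$
be the set of monomials of degree $j$ outside this ideal.

Consider the pairs $(v,i)$ with $v\in M_j$ and $x_iv\in M_{j+1}$. Give each pair
a weight equal to the exponent of $x_i$ in $x_iv$. The pairs with a given product
$x_iv$ have total weight $j+1$. Those with a given $v$ have total weight at most
$j+r+1$. Hence $(j+1)|M_{j+1}|\leq(j+r+1)|M_j|$, which is the assertion.
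\end{proof}

\begin{proof}[Proof of Proposition \ref{interp}]
We may assume that $\Sigma$ is nonempty. Let $F$ be the absolute Frobenius of
$\Xb$, and let $Q=p^\nu$ with $\nu$ large. Put
$\cF:=F^\nu_*(\omega\otimes N^Q)$. The trace (Cartier) map
$F^\nu_*\omega\to\omega$ is $\cO_{\Xb}$-linear and surjective. By the projection
formula it gives surjections of sheaves
\[
\tau_n:\ \cF\otimes L^n=F^\nu_*\big(\omega\otimes(N\otimes L^n)^Q\big)
\longrightarrow \omega\otimes N\otimes L^n .
\]
Let $I_n$ be the image of $H^0(\Xb,\cF\otimes L^n)$ under $\tau_n$ followed by
evaluation on $\Sigma$. Then $\rho(n)\geq\dim I_n$.

\step{Step 1. An ample sheaf on the blow-up.}
Let $\beta:\widetilde X\to\Xb$ be the blow-up of $\Sigma$, with exceptional
divisor $E$. The sheaf $\beta^*L^T(-E)$ is nef. Indeed, its degree is clearly
nonnegative on curves contained in $E$ or disjoint from $E$. The image of any
other irreducible curve passes through a point of $\Sigma$. Since $\Sigma$ is
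$T$-isolated, some element of $\Vb_T$ vanishes on $\Sigma$ but not on that image.
It gives a section of $\beta^*L^T(-E)$ which is nonzero on the curve.

Put $M:=N\otimes L^{rT}$. In additive notation,
\[
\beta^*M-rE=(\beta^*N-\varepsilon E)+(r-\varepsilon)(T\beta^*L-E)
+\varepsilon T\beta^*L .
\]
For a small rational $\varepsilon>0$, the first term is ample and the others are
nef. Thus $\beta^*M(-rE)$ is ample.

\step{Step 2. Surjectivity in degree $rT$.}
For $\nu$ large, Serre vanishing on $\widetilde X$ and the Leray spectral sequence
give
\[
H^1(\Xb,\ \omega\otimes M^Q\otimes\mathcal I_\Sigma^{rQ})=0 .
\]
Hence a section of $\omega\otimes M^Q$ may be prescribed modulo $\m_x^{rQ}$ at all
$x\in\Sigma$ simultaneously. The ideal $\m_x$ has $r$ generators, so $\m_x^{rQ}$
lies in the ideal generated by their $Q$-th powers. By linearity, $\tau_{rT}$
sends a germ lying in $\m_x^{rQ}\cdot(\omega\otimes M^Q)$ to a germ vanishing at
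$x$. As $\tau_{rT}$ is surjective on stalks, we get $\dim I_{rT}=|\Sigma|$.
Assertion (1) follows on multiplying by powers of an element of $\Vb_1$ with no
zero on $\Sigma$.

\step{Step 3. Generation in degree $r$.}
Choose $x_0,\dots,x_r\in\Vb_1$ with no common zero. They define a finite morphism
$\pi:\Xb\to\PP^r$. For $1\leq i\leq r$ and $\nu$ large,
\[
H^i(\Xb,\cF\otimes L^{r-i})
=H^i\big(\Xb,\omega\otimes(N\otimes L^{r-i})^Q\big)=0 .
\]
So $\pi_*\cF$ is $r$-regular. By Mumford's theorem \cite[Theorem 1.8.3]{laz}, the
$S$-module $\bigoplus_{n\geq r}H^0(\Xb,\cF\otimes L^n)$ is generated in degree
$r$. The same holds for its quotient $\bigoplus_{n\geq r}I_n$. For
$r\leq n\leq rT$, Lemma \ref{macaulay} and Step 2 now give
\[
\dim I_n\ \geq\ \frac{\binom nr}{\binom{rT}r}\,|\Sigma|
\ \geq\ \Big(\frac{n-r+1}{rT}\Big)^r|\Sigma| .\qedhere
\]
\end{proof}

\begin{cor}\label{corinterp}
Let $\Sigma$ be a $T$-isolated set.
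\begin{enumerate}
\item For $m\geq\kappa+rT$, the values of an element of $\Vb_m$ on $\Sigma$ may be
prescribed arbitrarily.
\item For $m\geq2(\kappa+rT)+1$, its $1$-jets on $\Sigma$ may be prescribed
arbitrarily.
\item The sheaf $\omega^{-1}\otimes L^m$ is globally generated for
$m\geq2\kappa+r$.
\item Every subset of a finite closed set cut out in degree $T$ is cut out in
degree $\kappa+r(T+1)$.
\end{enumerate}
\end{cor}

\begin{proof}
Assertion (1) is Proposition \ref{interp} for $N=L^\kappa\otimes\omega^{-1}$. For
(2), take $u_x\in\Vb_{\kappa+rT}$ vanishing at all points of $\Sigma$ except $x$.
Since $L$ is very ample, the multiples of $u_x^2$ in $\Vb_m$ have arbitrary
$1$-jet at $x$, and they have zero $1$-jet at the other points. For (3), apply the
proposition to a single point, with $T=1$ and
$N=(L^\kappa\otimes\omega^{-1})^2$. For (4), let $W$ be the subset and let
$x\notin\overline W$. Then $\overline W\cup\{x\}$ is $(T+1)$-isolated, and (1)
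gives a section vanishing on $\overline W$ but not at $x$.
\end{proof}

\section{Avoiding affine subspaces}\label{secavoid}

Ranks do not change under extension of scalars. The next lemma converts rank
estimates over $\Fb$ into the existence of sections over $\F_q$.

\begin{lem}\label{rado}
Let $V$ be a finite-dimensional $\F_q$-vector space and let $A_1,\dots,A_n$ be
cosets of subspaces $K_1,\dots,K_n$. Suppose that $\bigcap_{i\in I}K_i$ has
codimension at least $|I|$ for every $I\subseteq\{1,\dots,n\}$. Then the $A_i$ do
not cover $V$.
\end{lem}

\begin{proof}
The annihilators $U_i\subseteq V^\vee$ of the $K_i$ satisfy
$\dim\sum_{i\in I}U_i\geq|I|$ for all $I$. By Rado's theorem \cite{rado}, this is
the condition for the existence of linearly independent forms
$\lambda_i\in U_i$. The form $\lambda_i$ takes a constant value $c_i$ on $A_i$.
Choose $v\in V$ with $\lambda_i(v)=c_i+1$ for all $i$.
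\end{proof}

We apply this in two situations. In the first, the section has much smaller degree
than the equations of the loci involved. This is possible because these loci have
positive dimension.

\begin{lem}\label{small}
Let $T$ and $e$ be integers such that
\[
\kappa+r\leq e\leq\kappa+rT
\qquad\text{and}\qquad
\Big(\frac{e-\kappa-r+1}{rT}\Big)^r\,T\ \geq\ r .
\]
Let $B_1,\dots,B_r\subseteq X$ be cut out in degree $T$. Let $\eta_1,\dots,\eta_n$
be distinct points of positive dimension, such that those of dimension $y$ are
generic points of irreducible components of $B_y$. For each $i$, let
$A_i\subseteq V_e$ be a set of sections which all have the same value at $\eta_i$.
Then the $A_i$ do not cover $V_e$.
\end{lem}

\begin{proof}
The set $A_i$ lies in a coset of the space $K_i$ of sections vanishing at
$\eta_i$. Let $I$ be a nonempty set of indices. For some $y\in\{1,\dots,r\}$, at
least $|I|/r$ of the points $\eta_i$, $i\in I$, have dimension $y$. Let $\Gamma$
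be the union of their closures, with its reduced structure. Then
$\overline\Gamma$ is reduced, of pure dimension $y$ and of degree at least
$|I|/r$.

Choose $y$ general elements of $\Vb_T$. Since $L^T$ is very ample, they cut
$\overline\Gamma$ in a set $\Sigma$ of at least $T^y|I|/r\geq T|I|/r$ distinct
points. The other components of $\overline B_y$ meet $\overline\Gamma$ in
dimension less than $y$, so they avoid $\Sigma$. Hence $\Sigma$ is $T$-isolated.
By Proposition \ref{interp}(2), with $N=L^\kappa\otimes\omega^{-1}$ and
$n=e-\kappa$, the evaluation of $\Vb_e$ on $\Sigma$ has rank at least $|I|$.

The elements of $\bigcap_{i\in I}K_i$ vanish on $\Sigma$. This space therefore has
codimension at least $|I|$, and Lemma \ref{rado} applies.
\end{proof}

In the second situation the degree is large, and closed points are allowed.

\begin{lem}\label{large}
Let $B$, $Y$, $W$ be closed subsets of $X$ cut out in degree $T$. Suppose that $Y$
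is equidimensional with no irreducible component contained in $B$, and that $W$ is
finite and disjoint from $B$. For every $n\geq\kappa+(2r+1)T$, some $u\in V_n$
vanishes on $B$, has no zero on $W$, and does not vanish identically on any
component of $Y$.
\end{lem}

\begin{proof}
If $Y$ is finite, replace $W$ by $W\cup Y$ and $Y$ by $\emptyset$, and put
$\Sigma:=\overline W$. Otherwise, cut $\overline Y$ by $\dim Y$ general elements
of $\Vb_T$. The resulting finite set meets every component of $\overline Y$. It
avoids $\overline B$, $\overline W$ and the intersections of distinct components.
Let $\Sigma$ be its union with $\overline W$.

In both cases $\Sigma$ is cut out in degree $2T$ and is disjoint from
$\overline B$. Moreover, if $\Gamma_1,\dots,\Gamma_s$ are the components of $Y$
and the points of $W$, the sets $\overline\Gamma_i\cap\Sigma$ are nonempty and
pairwise disjoint.

Let $V\subseteq V_n$ be the space of sections vanishing on $B$. Since $\Fb$ is
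infinite, some $w\in\Vb_T$ vanishes on $\overline B$ and has no zero on $\Sigma$.
We have $\Vb\supseteq w\Vb_{n-T}$ and $n-T\geq\kappa+2rT$. By Corollary
\ref{corinterp}(1), the evaluation of $\Vb$ on $\Sigma$ is surjective. So Lemma
\ref{rado} applies to the subspaces $A_i=K_i\subseteq V$ of sections vanishing on
$\Gamma_i$.
\end{proof}

\begin{prop}[Systems of parameters with prescribed zeros]\label{param}
Let $T\geq\kappa$, and let $B_1,\dots,B_r,W\subseteq X$ be cut out in degree $T$.
Suppose that $\dim B_i\leq i-1$ for all $i$, and that $W$ is finite and disjoint
from $B_1$. Let $e_0,\dots,e_r$ be integers, all at least $4r(12r)^rT$. Then there
are sections $s_i\in V_{e_i}$ such that
\begin{enumerate}
\item $s_0,\dots,s_r$ have no common zero;
\item $s_i$ vanishes on $B_i$ for $1\leq i\leq r$;
\item $s_1$ has no zero on $W$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $B_0:=\emptyset$, $T_i:=(12r)^{r-i}T$ and $n_i:=4rT_i$. Then
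$e_i\geq n_i\geq\kappa+(2r+1)T_i$. We construct $s_r,\dots,s_0$ in this order,
together with closed sets $X=Y_r\supset\dots\supset Y_0$. The set $Y_i$ has pure
dimension $i$, is cut out in degree $T_i$, and contains the common zeros of
$s_{i+1},\dots,s_r$.

Suppose that $Y_i$ is known. None of its components lies in $B_i$. Write
$e_i=an_i+n_i'$ with $a\geq0$ and $n_i\leq n_i'<2n_i$. Apply Lemma \ref{large} to
$B_i$ and $Y_i$, with the finite set $W$ if $i=1$ and $\emptyset$ otherwise. In
degrees $n_i$ and $n_i'$ it gives sections $u$ and $u'$. Put
\[
s_i:=u^au',\qquad Y_{i-1}:=Y_i\cap\{uu'=0\}.
\]
For $i\geq1$, the set $Y_{i-1}$ has pure dimension $i-1$ and is cut out in degree
$3n_i=T_{i-1}$. For $i=0$ it is empty, which gives (1). Properties (2) and (3)
hold by construction.
\end{proof}

\section{Sections whose jets are in general position}\label{secjets}

\subsection{Jets and $p$-th powers}

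Fix a residue class $\delta$ modulo $p$. Let $f\in V_m$ with $m\equiv\delta$. If
$\ell$ is a local generator of $L$ and $f=\varphi\ell^m$, the $1$-jet of $f$ is
given by the pair $(\varphi,d\varphi)$. Replacing $\ell$ by $u^{-1}\ell$
transforms this pair into
\[
u^m\,(\varphi,\ d\varphi+\delta\,\varphi\,du/u).
\]
Apart from the scalar $u^m$, this rule depends only on $\delta$. It defines a
locally free sheaf $J$ of rank $r+1$, which is an extension of $\cO_X$ by
$\Omega^1_X$. In particular $\det J=\omega$. The $1$-jet of $f$ is a section
$j(f)$ of $J\otimes L^m$, and
\begin{equation}\label{plin}
j(a^pf)=a^p\,j(f)\qquad\text{for all }a\in V_e .
\end{equation}
The section $f$ defines a smooth divisor if and only if $j(f)$ has no zero.

At a point $\eta$ we view $j(f)(\eta)$, up to a nonzero scalar, as a vector of the
fibre $J(\eta)$. We can therefore speak of the rank at $\eta$ of the jets of a
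family of sections, provided all their degrees are congruent to $\delta$.

\begin{lem}\label{rankloci}
Let $m\geq\max(p,2\kappa+r)$. Consider a family of sections whose degrees are
positive, at most $m$, and congruent to $\delta$. For every $c\geq0$, the locus
where their jets have rank at most $c$ is cut out in degree $(r+2)m$.
\end{lem}

\begin{proof}
We may assume $c\leq r$. Let $\delta'\in\{1,\dots,p\}$ represent $\delta$. The jets
of the elements of $V_{\delta'}$ span $J$ at every point. So the rank exceeds $c$
at $\eta$ if and only if some $c+1$ members of the family and some $r-c$ elements
of $V_{\delta'}$ have independent jets at $\eta$. The determinant of these jets is
a section of $\omega\otimes L^n$ with $n\leq(r+1)m$. By Corollary
\ref{corinterp}(3), the sheaf $\omega^{-1}\otimes L^{(r+2)m-n}$ is globally
generated. The products of the determinants with the sections of the corresponding
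sheaves are the required equations.
\end{proof}

\subsection{Adding one section}

For $t\geq1$, put
\[
\mu(t):=(12r^2p)^r+8p(\kappa+r)+4rt .
\]

\begin{prop}\label{addone}
Let $Z\subset X$ be a finite set cut out in degree $t$, and let $m\geq\mu(t)$ be
congruent to $\delta$. Let $0\leq i\leq r$, and let $g_0,\dots,g_{i-1}$ be sections
whose degrees are positive, at most $m$, and congruent to $\delta$. Then there is
$g\in V_m$, with arbitrarily prescribed $1$-jets on $Z$, such that
\[
j(g)(\eta)\notin\big\langle j(g_0)(\eta),\dots,j(g_{i-1})(\eta)\big\rangle
\]
at every point $\eta$ of dimension at least $\max(i,1)$.
\end{prop}

\begin{proof}
\textbf{Step 1. Setting up.}
Put $T:=(r+2)m$, $e:=\lfloor m/(2p)\rfloor$ and $m':=m-pe$. Since
$m\geq8p(\kappa+r)$, we have $e-\kappa-r+1\geq m/(4p)$. Hence
$\kappa+r\leq e\leq\kappa+rT$ and
\[
\Big(\frac{e-\kappa-r+1}{rT}\Big)^r\,T
\ \geq\ \frac{(r+2)m}{(4r(r+2)p)^r}
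\ \geq\ \frac{(r+2)m}{(12r^2p)^r}\ \geq\ r .
\]
So $T$ and $e$ satisfy the hypotheses of Lemma \ref{small}.

By Corollary \ref{corinterp}(2), the map sending an element of $V_m$ to its
$1$-jets on $Z$ is surjective over $\Fb$, hence over $\F_q$. Choose
$\sigma_0\in V_m$ with the prescribed jets.

Let $b_1,\dots,b_n$ be a basis of the space of elements of $V_{m'}$ whose jets
vanish on $Z$. We have $m'\equiv\delta$ and $m'\geq m/2\geq2t+1$. This space
contains $u^2V_{m'-2t}$ for each $u\in V_t$ vanishing on $Z$. Therefore the jets of
the $b_l$ span $J$ at every point outside $Z$.

We shall define
\[
\sigma_{l+1}:=\sigma_l+a^p\,b_{l+1}\qquad(0\leq l<n),
\]
with a suitable $a\in V_e$ at each stage. All the $\sigma_l$ have the prescribed
jets on $Z$. Let $E_l(\eta)\subseteq J(\eta)$ be the span of the jets of
$g_0,\dots,g_{i-1},b_{l+1},\dots,b_n$. We require the following property.
\begin{itemize}
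\item[$(H_l)$] For every point $\eta$ of positive dimension, either
$j(\sigma_l)(\eta)\notin E_l(\eta)$ or $\dim E_l(\eta)>\dim\eta$.
\end{itemize}
Property $(H_0)$ holds because $\dim E_0(\eta)=r+1$ for $\eta\notin Z$. Property
$(H_n)$ gives the proposition with $g=\sigma_n$, because $\dim E_n(\eta)\leq i$.
It remains to pass from $(H_l)$ to $(H_{l+1})$.

\step{Step 2. The points where $(H_{l+1})$ may fail.}
Suppose that, for some choice of $a$, property $(H_{l+1})$ fails at a point $\eta$
of dimension $y\geq1$. Then $j(\sigma_{l+1})(\eta)\in E_{l+1}(\eta)$ and
$\dim E_{l+1}(\eta)\leq y$. By (\ref{plin}), we have
$j(\sigma_l)(\eta)\in E_l(\eta)$, and $(H_l)$ gives $\dim E_l(\eta)\geq y+1$.
Consequently
\begin{equation}\label{crit}
j(\sigma_l)(\eta)\in E_l(\eta),\qquad
\dim E_l(\eta)=y+1,\qquad
j(b_{l+1})(\eta)\notin E_{l+1}(\eta).
\end{equation}
Call \emph{critical} a point of dimension $y\geq1$ which satisfies (\ref{crit}).
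This notion does not depend on $a$.

\step{Step 3. Location of the critical points.}
Let $B_y$ be the locus where the jets of
$\sigma_l,g_0,\dots,g_{i-1},b_{l+1},\dots,b_n$ have rank at most $y+1$. By Lemma
\ref{rankloci} it is cut out in degree $T$. A critical point $\eta$ of dimension
$y$ lies in $B_y$. We claim that it is the generic point of a component of $B_y$.

Otherwise $\eta$ is a specialization of some $\eta'\in B_y$ of dimension at least
$y+1$. By semicontinuity of the rank, $\dim E_l(\eta')\geq y+1$. Since
$\eta'\in B_y$, this forces $\dim E_l(\eta')=y+1$ and
$j(\sigma_l)(\eta')\in E_l(\eta')$. This contradicts $(H_l)$ at $\eta'$, and the
claim is proved. In particular there are finitely many critical points.

\step{Step 4. Choice of $a$.}
For a critical point $\eta$, let $A_\eta$ be the set of $a\in V_e$ such that
\[
j(\sigma_l)(\eta)+a(\eta)^p\,j(b_{l+1})(\eta)\in E_{l+1}(\eta).
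\]
By the last condition in (\ref{crit}), this relation holds for at most one value of
$a(\eta)^p$, hence for at most one value of $a(\eta)$. Lemma \ref{small} provides
$a\in V_e$ outside all the $A_\eta$. By Step 2, property $(H_{l+1})$ holds for this
choice.
\end{proof}

The number $n$ of stages grows with $\deg X$. This does no harm, because every
stage takes place in the same degree $m$.

\section{The uniform Bertini theorem}

Recall that $C_r=(40r)^{3r}$ and that $L^\kappa\otimes\omega^{-1}$ is ample.

\begin{thm}[Uniform Bertini theorem]\label{main}
Let $Z$ be a set of closed points of $X$ contained in a finite set cut out in
degree $t$. For every integer
\[
d\ \geq\ C_r\,p\,(p^r+p\kappa+t),
\]
there is a smooth divisor $D\in|L^d|$, defined over $\F_q$, which contains $Z$.
More generally, at each $P\in Z$ one may require either that $D$ avoid $P$, or that
$D$ contain $P$ with a given tangent hyperplane defined over the residue field of
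$P$. If $r\geq2$, then $D$ is geometrically integral.
\end{thm}

\begin{proof}
After enlarging $Z$ we may assume that it is cut out in degree $t$. Each
requirement at a point $P\in Z$ is met by prescribing a nonzero $1$-jet at $P$, up
to a nonzero scalar. Let $\delta$ be the class of $d$ modulo $p$.

\step{Step 1. Construction of $g_0,\dots,g_r$.}
Let $m_0$ be the least integer congruent to $d$ with $m_0\geq\mu(t)$. Proposition
\ref{addone} for $i=0$ gives $g_0\in V_{m_0}$, with the prescribed jets on $Z$,
such that
\[
R_0:=\{j(g_0)=0\}
\]
is finite. This set is disjoint from $Z$. By Lemma \ref{rankloci} it is cut out in
degree $t':=(r+2)m_0$.

Let $m_1$ be the least integer congruent to $d$ with $m_1\geq\mu(t')$. Then
\[
m_0\leq m_1\leq m_0+4r(r+2)m_0+p\leq14r^2m_0 .
\]
Apply Proposition \ref{addone} in degree $m_1$ for $i=1,\dots,r$, with $R_0$ as the
finite set. We get $g_1,\dots,g_r\in V_{m_1}$, and we arrange that $j(g_1)$ has no
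zero on $R_0$. Let $R_i$ be the locus where $j(g_0),\dots,j(g_i)$ are linearly
dependent. At a point of dimension at least $i\geq1$, each of these jets lies
outside the span of the preceding ones. Hence
\[
\dim R_i\leq i-1\qquad(1\leq i\leq r).
\]

\step{Step 2. Construction of $s_0,\dots,s_r$.}
Put
\[
B_1:=(R_1\cup Z)\smallsetminus R_0,\qquad
B_i:=R_i\cup Z\quad(2\leq i\leq r),\qquad W:=R_0 .
\]
By Lemma \ref{rankloci}, each $R_i\cup Z$ is cut out in degree
$(r+2)m_1+t\leq(r+3)m_1$. The set $R_1\cup Z$ is finite, so Corollary
\ref{corinterp}(4) shows that $B_1$ is cut out in degree $\kappa+r+r(r+3)m_1$. All
these sets are therefore cut out in degree $T:=5r^2m_1$.

Put $e_0:=(d-m_0)/p$ and $e_i:=(d-m_1)/p$ for $i\geq1$. These are integers. We have
$T\leq70r^4m_0$ and
\[
m_0\leq\mu(t)+p\leq(17r^2)^r(p^r+p\kappa+t).
\]
Since $281r^5\leq281^r$ and $281\cdot12\cdot17\leq40^3$, we obtain
\[
m_1+4r(12r)^r\,p\,T\ \leq\ 281\,r^5(12r)^r\,p\,m_0
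\ \leq\ C_r\,p\,(p^r+p\kappa+t)\ \leq\ d .
\]
Thus $e_i\geq4r(12r)^rT$ for all $i$. Let $s_i\in V_{e_i}$ be the sections given by
Proposition \ref{param}.

\step{Step 3. Smoothness.}
Set
\[
f:=s_0^pg_0+s_1^pg_1+\dots+s_r^pg_r\ \in V_d .
\]
Let $x$ be a point of $X$. The $s_i$ have no common zero, so there is a largest
index $i$ with $s_i(x)\neq0$. By (\ref{plin}),
\[
j(f)(x)=s_0(x)^pj(g_0)(x)+\dots+s_i(x)^pj(g_i)(x).
\]
This vector is nonzero whenever $x\notin R_i$. There are three cases.
\begin{itemize}
\item If $i\geq2$, then $x\notin B_i$, so $x\notin R_i$.
\item If $i=1$, then $x\notin B_1$, so either $x\notin R_1$ or $x\in R_0$. In the
second case $j(f)(x)=s_1(x)^pj(g_1)(x)\neq0$.
\item If $i=0$, then $s_1(x)=0$. Since $s_1$ has no zero on $R_0$, we have
$x\notin R_0$.
\end{itemize}
Hence $j(f)$ has no zero, and $f$ defines a smooth divisor $D$.

\step{Step 4. The conditions on $Z$.}
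The sections $s_1,\dots,s_r$ vanish on $Z$. At $P\in Z$ we therefore have
$j(f)(P)=s_0(P)^pj(g_0)(P)$ with $s_0(P)\neq0$, and $D$ meets the requirement at
$P$. Finally, if $r\geq2$, the ample divisor $D$ is geometrically connected
\cite[Corollary III.7.9]{H}. Being smooth, it is geometrically integral.
\end{proof}

Suppose that $X\subset\PP^N$ and $L=\cO_X(1)$. Then $D$ is a hypersurface section as
soon as the forms of degree $d$ restrict onto $V_d$. This holds for every $d$ when
$X$ is a complete intersection, which is the setting in which Question~5 of
\cite{these} is used. In general it holds for $d\geq\operatorname{reg}(X)-1$, where
$\operatorname{reg}(X)$ is the Castelnuovo--Mumford regularity of the ideal sheaf
of $X$. The degree asked for in that question is thus at most the larger of
$\operatorname{reg}(X)-1$ and the bound of Theorem \ref{main}.

\section{Applications}

\subsection{Adjoint and pluricanonical systems}

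\begin{cor}\label{coradj}
Let $X$ be a smooth projective geometrically integral variety of dimension $r$ over
a finite field of characteristic $p$. In each of the following cases, $|L^d|$ has a
smooth member over that field for every $d\geq3\,C_r\,p^{r+1}$.
\begin{enumerate}
\item $L=\omega\otimes H^{r+2}$, where $H$ is very ample.
\item $\omega^{-1}$ is nef and $L$ is very ample.
\item $L=\omega^a$ is very ample and $a\geq2$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (1), apply Proposition \ref{interp} to a single point, with $H$ in the roles
of both $L$ and $N$. It shows that $\omega\otimes H^{r+1}$ is globally generated, so
$L$ is very ample. In all three cases $L\otimes\omega^{-1}$ is ample. Apply Theorem
\ref{main} with $\kappa=t=1$ and $Z=\emptyset$.
\end{proof}

For Noether normalization the characteristic plays no role. Proposition
\ref{param}, with $T=\kappa$ and all the closed sets empty, gives the following
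statement.

\begin{cor}
For every $d\geq4r(12r)^r\kappa$, there are $r+1$ elements of $V_d$ which define a
finite morphism $X\to\PP^r$ over $\F_q$.
\end{cor}

\subsection{Curves through prescribed points}

\begin{cor}\label{corcurve}
Let $r\geq2$, and let $Z$ and $t$ be as in Theorem \ref{main}. There is a smooth
geometrically integral curve $C\subset X$ over $\F_q$ which contains $Z$ and has
genus
\[
g(C)\ \leq\ (2C_rp^2)^{r(r-1)}\,(p^r+p\kappa+t)^r\,\deg X .
\]
In particular, $X(\F_q)$ lies on such a curve of genus
$O_{r,p}((\kappa+q)^r\deg X)$.
\end{cor}

\begin{proof}
Put $X_0:=X$ and $\kappa_0:=\kappa$, and define
\[
a_i:=p^r+p\kappa_i+t,\qquad d_{i+1}:=C_r\,p\,a_i,\qquad
\kappa_{i+1}:=\kappa_i+d_{i+1}.
\]
Suppose that $X_i$ is constructed and that $L^{\kappa_i}\otimes\omega_{X_i}^{-1}$ is
ample. Theorem \ref{main} gives a smooth geometrically integral divisor
$X_{i+1}\subset X_i$ through $Z$, defined by a section of $L^{d_{i+1}}$. By
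adjunction, $L^{\kappa_{i+1}}\otimes\omega_{X_{i+1}}^{-1}$ is ample. Take
$C:=X_{r-1}$. Then
\[
2g(C)-2<\kappa_{r-1}\deg C=\kappa_{r-1}\,d_1\cdots d_{r-1}\deg X
\leq a_{r-1}^r\deg X .
\]
We conclude with $a_{i+1}=(1+C_rp^2)a_i\leq2C_rp^2a_i$.
\end{proof}

Consider a sequence of varieties of fixed dimension over a fixed field, with
$\kappa$ bounded and $\#X(\F_q)\geq c\deg X$ for some $c>0$. By the corollary, the
rational points of each variety lie on a smooth curve of genus $O(\#X(\F_q))$.

\subsection{Functional codes and their duals}

Let $\Delta$ be a nonempty set of rational points of $X$, and let $G$ be a divisor
whose support avoids $\Delta$. The functional code $C_{L,X}(\Delta,G)$ is the image
of $H^0(X,\cO_X(G))$ under evaluation on $\Delta$.

Suppose that $X$ is a complete intersection surface and that $\cO_X(G)\cong\cO_X(m)$
with $m\geq0$. The realization theorem \cite[Theorem 3.4.1]{these} writes each word
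of $C_{L,X}(\Delta,G)^\perp$ as the vector of $2$-residues, along a smooth curve
$D_a\in|\cO_X(n_a)|$, of a rational $2$-form with divisor at least $G-D_a-D_b$, for
a suitable divisor $D_b$. We can now bound the integer $n_a$.

\begin{cor}\label{corcode}
Let $X$ be a smooth complete intersection of dimension $r\geq2$, with
$\omega\cong\cO_X(k)$. Put $\kappa:=\max(1,k+1)$, and suppose that
$\cO_X(G)\cong\cO_X(m)$ with $m\geq0$.
\begin{enumerate}
\item We have $C_{L,X}(\Delta,G)=C_{L,C}(\Delta,G_{|C})$ for a smooth geometrically
integral curve $C\subset X$ of genus $O_{r,p}((\kappa+q)^r\deg X)$.
\item If $r=2$, a dual word of weight $w\geq1$ can be realized with any
\[
n_a\ \geq\ C_2\,p\,\big(p^2+p\kappa+\min(w,q+1)\big).
\]
\end{enumerate}
\end{cor}

\begin{proof}
Let $C$ be the curve of Corollary \ref{corcurve} for $L=\cO_X(1)$, $Z=\Delta$ and
$t=q+1$. It contains $\Delta$, so it is not contained in the support of $G$. Smooth
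complete intersections are projectively normal \cite[Exercise II.8.4]{H}. By
induction each $X_i$ in the construction is a complete intersection, and hence so
is $C$. The restriction $H^0(X,\cO_X(m))\to H^0(C,\cO_C(m))$ is therefore
surjective, which gives (1).

In the proof of \cite[Theorem 3.4.1]{these}, the curve $D_a$ is an arbitrary smooth
geometrically integral hypersurface section containing the support of the word.
This support is cut out in degree $w$, and it is contained in $X(\F_q)$. So (2)
follows from Theorem \ref{main} with $t=\min(w,q+1)$.
\end{proof}

\section{Discussion of the bound}\label{secdisc}

\paragraph{The parameter $t$.}
Take $X=\PP^r$, $L=\cO(1)$ and $Z=\PP^r(\F_q)$, so that $\kappa=1$ and $t=q+1$. A
nonzero form vanishing on $Z$ has degree at least $q+1$. Letting $q$ run through the
powers of $p$, we see that Theorem \ref{main} has the right order of growth in $t$.
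For $r\geq2$, a smooth complete intersection curve through $Z$ is defined by $r-1$
forms of degree at least $q+1$. Its genus is then at least a constant times $q^r$
for large $q$. So Corollary \ref{corcurve} has the right order of growth in $q$
among such curves.

\paragraph{The parameter $\kappa$.}
For every $q$, $r$ and $d$, there is a smooth hypersurface of $\PP^{r+1}$ over $\F_q$
with no smooth section of degree at most $d$ \cite[Theorem 3.1]{poonen}. The
parameter $\kappa$ therefore cannot be omitted. Conversely, Theorem \ref{main} shows
that, for given $r$ and $p$, counterexamples with $d\to\infty$ must have
$\kappa\to\infty$. A large degree, embedding dimension or number of points is not by
itself an obstruction.

\paragraph{The minimum distance.}
One motivation for Question~5 of \cite{these} was to apply Goppa's bound on the
curve $C$. Our constants are large, and we do not claim that this improves the known
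lower bounds on the minimum distance of codes on surfaces.

\section*{Conclusion}

The least degree of a smooth section through given points is bounded in terms of the
dimension, the characteristic, the ratio of the canonical class to the polarization,
and the degree in which the points are cut out. Our construction uses $p$-th powers,
so it cannot reach degrees below $p$. We do not know whether the dependence on $p$ is
necessary.

\begin{ques}
Is there an integer $d(r)$ such that, over every finite field, $|L^d|$ has a smooth
member whenever $\dim X=r$, $L$ is very ample, $L\otimes\omega^{-1}$ is ample and
$d\geq d(r)$?
\end{ques}

\begin{ques}
Can the bound of Theorem \ref{main} be replaced by one of the form
$t+c(r,p)\,\kappa$?
\end{ques}

\end{document}
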